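\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\dsw}{\operatorname{dsw}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Lb}{\bar{L}}
\newcommand{\ab}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\xb}{\bar{x}}
\newcommand{\zb}{\bar{z}}

\begin{document}

\title{Explicit fierce cyclic extensions\\ with prescribed ramification data}
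\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K$ be a complete discretely valued field of mixed characteristic
  $(0,p)$ whose residue field has a $p$-basis with one element. Wewers has
  determined which sequences of refined Swan conductors come from fierce
  cyclic extensions of $K$, up to an extension of the constants. We give a
  short proof of his theorem. In the hard half, which is existence, we replace
  an infinite descent by the equation $y^{p^n}=1+c\,a^{p^r}$. For a suitable
  constant $c$, Herbrand's theorem shows that its ramification breaks grow as
  slowly as possible.
\end{abstract}

\section{Introduction}

\subsection{The model in equal characteristic}

Consider a totally ramified cyclic extension of degree $p^n$ of a local field
of characteristic $p$ with perfect residue field. Let $u_1<\ldots<u_n$ be its
upper breaks and put $u_0:=0$. Schmid's formula (\cite{Schmid}) shows that
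$u_i\geq pu_{i-1}$, and that $p\nmid u_i$ unless equality holds. All such
sequences of integers occur, and one proves this by writing down equations. If
$x$ has a pole of order $m$ prime to $p$, the Witt vector $(x,0,\ldots,0)$
gives the slowest possible sequence $m,pm,p^2m,\ldots$ of breaks. Sums of
shifts of such vectors give all the others.

We will show that the analogous theorem for fierce extensions in mixed
characteristic can be proved in the same direct way.

\subsection{The theorem of Wewers}

Let $K$ be a field of characteristic zero, complete for a discrete valuation
$v$ with $v(p)=1$, whose residue field satisfies $[\Kb:\Kb^p]=p$. One says
that a finite extension $L/K$ is \emph{fierce} when $\Lb/\Kb$ is purely
inseparable of degree $[L:K]$. Let $\chi$ be a character of order $p^n$ which
cuts out a fierce extension. Kato's refined Swan conductor of $p^{n-i}\chi$
amounts to a pair $(\delta_i,\omega_i)$, made of the $i$th upper break
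$\delta_i\in\QQ_{>0}$ and a nonzero form $\omega_i\in\Omega^1_{\Kb}$.

Let $\C$ be the Cartier operator, and put
\[
  \kappa:=\frac{p}{p-1},\qquad \rho(s):=\min\{ps,\,s+1\},\qquad
  \C_s(\omega):=\begin{cases}
     \C(\omega), & s<\kappa,\\
     \C(\omega)-\omega, & s=\kappa,\\
     -\omega, & s>\kappa.
  \end{cases}
\]
The main result of \cite{Wewers} can be condensed as follows. We unfold it
into its original list of cases in Section \ref{data}.

\begin{thm}[Wewers] \label{intro1}
  A sequence $(\delta_i,\omega_i)_{i=1,\ldots,n}$ of positive rational numbers
  and nonzero forms comes from a fierce character of order $p^n$, over some
  finite constant extension of $K$, if and only if
  \begin{equation} \label{R} \tag{R}
     \delta_i\geq\rho(\delta_{i-1}) \qquad\text{and}\qquad
     \C_{\delta_i}(\omega_i)=\begin{cases}
        \omega_{i-1}, & \delta_i=\rho(\delta_{i-1}),\\
        0,            & \delta_i>\rho(\delta_{i-1})
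     \end{cases}
  \end{equation}
  for $i=1,\ldots,n$. Here $(\delta_0,\omega_0):=(0,0)$.
\end{thm}

The necessity of \eqref{R} is a short computation with symbols. The
difficulty is to produce characters with $\delta_i=p\,\delta_{i-1}<\kappa$.
Wewers starts from an arbitrary solution $\chi$ of $p\chi=\bar\chi$ and lowers
its conductor again and again by twisting with characters of order $p$. Each
twist may require new constants, so the conductors need not stay in a discrete
set. To show that the process stops, he introduces a monoid of exponents and a
ring of `moderate' elements, and follows the Kummer generators through all the
twists (\cite{Wewers}, \S 7). We know of no other proof in the literature.

\subsection{Extensions with minimal breaks}

Our proof needs no such process, because the required characters can be
written down. In the next statement, $\pi_t$ is a constant of valuation $t$,
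normalized as in \S\ref{pit}.

\begin{thm} \label{intro2}
  Let $a\in\OO_K$ with $\ab\notin\Kb^p$, let $r\geq 0$ and $n\geq 1$ be
  integers, and let $s\in\QQ$ with $1/(p-1)\leq s<\kappa$. Over a finite
  constant extension of $K$, the equation
  \[
       y^{p^n}=1+\pi_{\kappa-s}\,a^{p^r}
  \]
  defines a fierce character of order $p^n$ with $\omega_1=d\ab$, whose breaks
  are the first $n$ terms of the sequence
  \[
       s/p^r,\;\ldots,\;s/p,\;s,\;s+1,\;s+2,\;\ldots.
  \]
\end{thm}

The proof consists of one power series identity and one value of a Herbrand
function. Since \eqref{R} is additive in the $\omega_i$, the existence half of
Theorem \ref{intro1} then follows by adding at most $n$ characters.

No result of \cite{Wewers} is used. Apart from standard facts on ramification
groups, symbols and the Cartier operator, we quote only Epp's theorem and
Kato's symbol formula for the refined Swan conductor. Both are also
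prerequisites of \cite{Wewers}.

\subsection{Relation to earlier work}

The setting and much of the notation are taken from \cite{Wewers}. Our proof
of necessity is that of \cite{Wewers}, Proposition 6.1, with the cases merged
into one formula. Related statements are found in \cite{Hyodo} and in
\cite{BN}, \S 2. The idea of adjusting a ramification datum by adding a
character of smaller order also comes from \cite{Wewers}, \S 6. The function
$\rho$ is familiar from the case of a perfect residue field (\cite{Miki},
\cite{Pagano}).

The new ingredient is Theorem \ref{intro2}. Its mechanism is modelled on the
behaviour of radii of convergence of $p$-adic differential equations under
Frobenius pullback (\cite{CD}), although we use nothing from that theory.
Other explicit Kummer generators, built from Artin--Hasse exponentials, go back
to Matsuda (\cite{Matsuda}). Dang and Nguyen-Dang (\cite{DN}) conjecture a
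description of the refined Swan conductor in those terms and prove it for
order $p$.

\section{Preliminaries}

We fix our conventions on base change, constants and Kummer characters.

\subsection{} \label{admissible}

Throughout, $K$ is a complete discretely valued field of characteristic zero
with residue characteristic $p$, with $v(p)=1$ and $[\Kb:\Kb^p]=p$. Thus
$\Omega^1_{\Kb}$ has dimension one, and $d\xb\neq 0$ exactly when
$\xb\notin\Kb^p$.

Towers and subextensions of fierce extensions are fierce. If $L/K$ is fierce
of degree $N$, then $\Lb=\Kb^{1/N}$, and $\OO_L=\OO_K[h]$ for every
$h\in\OO_L$ with $\bar h^N\notin\Kb^p$.

Let $K'\supset K$ be a second valued field with the above properties. We call
$K'/K$ \emph{admissible} if $\Omega^1_{\Kb}\to\Omega^1_{\Kb'}$ is injective,
and we then treat this map as an inclusion. In this case $\bar h^N$ is not a
$p$th power in $\Kb'$. Hence $LK'/K'$ is fierce, with the same degree $N$ and
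the same generator $h$.

\subsection{}

Let $F:=\bigcap_i\Kb^{p^i}$. The \emph{field of constants} $k$ consists of the
elements of $K$ which are algebraic over the fraction field of
$W(F)\subset\OO_K$. It is complete, with perfect residue field $F$. A
\emph{finite constant extension} of $K$ is a field $Kl$ with $l/k$ finite. We
refer to the passage from $K$ to $Kl$ as \emph{enlarging $k$}.

Epp's theorem (\cite{Epp}, with the correction \cite{Kuhlmann}) states that
for each finite extension $L/K$ there is a finite extension $l/k$ such that
$Ll$ and $l$ have the same value group. As in \cite{Wewers}, we assume from
the outset that $v(K^\times)=v(k^\times)$. Then $Kl$ has field of constants
$l$, value group $v(l^\times)$ and residue field $\Kb\bar l$, as one checks
separately for unramified and for Eisenstein extensions $l/k$. In particular,
finite constant extensions are admissible.

\subsection{} \label{pit}

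Fix compatible primitive roots of unity $\zeta_{p^n}\in k^{\rm alg}$ and put
$\lambda:=\zeta_p-1$. Fix also a homomorphism $\QQ\to(k^{\rm alg})^\times$,
$t\mapsto\pi_t$, such that $v(\pi_t)=t$ and $\pi_{1/(p-1)}/\lambda$ has
residue $1$. Since $(k^{\rm alg})^\times$ is divisible, such a homomorphism
exists, and it can be chosen to extend the one in \cite{Wewers}, \S 2.4. The
units $-p/\lambda^{p-1}$ and $-p/\pi_1$ have residue $1$.

Each argument below involves finitely many elements of $k^{\rm alg}$. We
always enlarge $k$ so that it contains them.

\subsection{}

A \emph{character} on $K$ is an element $\chi$ of $H^1(K,\QQ_p/\ZZ_p)$. It is
\emph{fierce} if the cyclic extension it cuts out is fierce; this includes
$\chi=0$. For $u\in K^\times$, the Kummer character $\theta=\theta_n(u)$ is
given by
\[
     \sigma(y)/y=\zeta_{p^n}^{\,p^n\theta(\sigma)}, \qquad y^{p^n}=u.
\]
We have $p\,\theta_n(u)=\theta_{n-1}(u)$.

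\begin{lem} \label{fiercelem}
  Let $\chi$ be a character of order $p^n>1$ such that $p^{n-1}\chi$ is
  fierce. After enlarging $k$, the character $\chi$ is fierce of order $p^n$.
\end{lem}

\begin{proof}
  Let $L/K$ be the extension cut out by $\chi$. Its subextension of degree $p$
  stays fierce of degree $p$ when $k$ is enlarged. So the order of $\chi$ does
  not drop, and $L/K$ has no nontrivial unramified subextension. Therefore
  $\Lb/\Kb$ is purely inseparable. By Epp's theorem we may assume that $L/K$
  has ramification index one, and then $[\Lb:\Kb]=[L:K]$.
\end{proof}

\section{Ramification groups and Swan conductors}

\subsection{}

Let $L/K$ be fierce and Galois with group $G$, and let $\OO_L=\OO_K[h]$. For
$s\geq 0$ put $G_s:=\{\sigma\in G\mid v(\sigma h-h)\geq s\}$ and
\[
   \phi_{L/K}(s):=\int_0^s|G_t|\,dt=\sum_{\sigma\in G}\min\{s,\,v(\sigma h-h)\}.
\]
The function $\phi_{L/K}$ is strictly increasing, and the upper numbering is
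defined by $G^{\phi_{L/K}(s)}:=G_s$. Because $\OO_L$ is monogenic, Herbrand's
theorem holds (\cite{KatoVC}, \S\S 2--3; compare \cite{Serre}, IV, \S 3). That
is, for a normal subgroup $H$ with fixed field $M$,
\[
     (G/H)^s=G^sH/H, \qquad H^s=H\cap G^{\phi_{M/K}(s)}.
\]

The \emph{Swan conductor} $\sw(\chi)$ of a character $\chi\neq 0$ of $G$ is
the largest $s$ with $\chi(G^s)\neq 0$. It is a positive rational number. It
does not depend on $L$, by the first formula, and it is unchanged by
admissible extensions of $K$, by \S\ref{admissible}. We put $\sw(0):=0$. The
second formula gives
\begin{equation} \label{herbrand}
      \phi_{M/K}\big(\sw(\chi|_M)\big)\leq\sw(\chi).
\end{equation}

\subsection{}

The Cartier operator on $\Omega^1_{\Kb}$ is additive, commutes with admissible
extensions and satisfies $\C(\zb^p\omega)=\zb\,\C(\omega)$. Its kernel
consists of the forms $d\ab$, and its fixed points are the forms $d\ab/\ab$
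(\cite{Cartier}).

For a character $\chi$ and $b\in K^\times$, let $(\chi,b)_K\in\Br(K)$ be the
class of the cyclic algebra. It is bilinear, and it vanishes exactly when $b$
is a norm from the extension cut out by $\chi$ (\cite{Serre}, XIV, \S 1). For
$\zb\in\Kb$, let $i_1(\zb)$ be the unramified character given by the
Artin--Schreier equation $Y^p-Y=\zb$. There is an additive map
$i_2:\Omega^1_{\Kb}\to\Br(K)$ such that
\[
    i_2(\zb\,d\ab/\ab)=(i_1(\zb),a)_K \quad (a\in\OO_K^\times),
    \qquad i_2\circ\C=i_2
\]
(\cite{KatoGC}; \cite{KatoSw}, \S 1). In particular,
\begin{equation} \label{adjoint}
     i_2(\zb^p\omega)=i_2(\zb\,\C(\omega)).
\end{equation}

\begin{thm}[Kato] \label{kato}
  Let $\chi\neq 0$ be a fierce character and $\delta:=\sw(\chi)$. The refined
  Swan conductor of $\chi$ has the form $\pi_\delta^{-1}\otimes\omega$ with
  $0\neq\omega\in\Omega^1_{\Kb}$. It is unchanged by admissible extensions,
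  and
  \begin{equation} \label{katoeq}
       (\chi,\,1-\pi_\delta z)_K=i_2(\zb\,\omega)
       \qquad\text{for all $z\in\OO_K$.}
  \end{equation}
\end{thm}

Formula \eqref{katoeq} is \cite{KatoDV}, Theorem 3.6, with signs normalized as
in \cite{Wewers}. In \cite{KatoDV} the conductor is defined in terms of
$\bar h$ and the differences $h-\sigma h$, which an admissible extension does
not affect. See also \cite{KatoSw}, \S\S 5--6.

We write $\dsw(\chi):=\omega$. For a fierce character $\chi$ and a positive
rational number $s\geq\sw(\chi)$, we put
\[
    \dsw_s(\chi):=\begin{cases}
        \dsw(\chi), & s=\sw(\chi),\\
        0,          & s>\sw(\chi).
    \end{cases}
\]

\subsection{}

In \cite{Wewers}, formula \eqref{katoeq} serves to characterize $\omega$. This
requires $i_2\neq 0$, which fails if $\Br(\Kb)=0$, for instance if $\Kb$ is the
function field of a curve over an algebraically closed field. To cover every
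$K$, we borrow from \cite{KatoSw} the device of adjoining a variable. (The
hypothesis $H^1(\Kb,\ZZ/p\ZZ)\neq 0$ of \cite{Wewers} is then not needed.)

Let $K^+$ be the completion of $\bigcup_m K(T^{1/p^m})$ for the Gauss
valuation. Its residue field is $\bigcup_m\Kb(T^{1/p^m})$, so $K^+/K$ is
admissible.

\begin{lem} \label{test}
  Let $\chi$ be a fierce character, $s\in\QQ_{>0}$ and
  $\eta\in\Omega^1_{\Kb}$. Assume that $k$ contains $\pi_s$ and
  $\pi_{\sw(\chi)}$. The following are equivalent.
  \begin{itemize}
  \item[(a)] $\sw(\chi)\leq s$ and $\dsw_s(\chi)=\eta$.
  \item[(b)] $(\chi,\,1-\pi_sz)_{K^+}=i_2(\zb\,\eta)$ for all $z\in\OO_{K^+}$.
  \end{itemize}
\end{lem}

\begin{proof}
  Theorem \ref{kato} over $K^+$ shows that (a) implies (b).

  For the converse, we first check that $i_2\neq 0$ over $K^+$. Let
  $x\in\OO_K$ with $\xb\notin\Kb^p$, and suppose that $(i_1(T),x)_{K^+}=0$.
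  Then $\xb$ is a norm for the extension $Y^p-Y=T$ of $\Kb(S)$, where
  $S=T^{1/p^m}$ for some $m$. This extension is also defined by $Y^p-Y=S$, so
  it is totally ramified of degree $p$ at $S=\infty$. Reducing at that place
  gives $\xb\in\Kb^p$, a contradiction. As $\Omega^1_{\Kb^+}$ has dimension
  one, it follows that for each $\omega\neq 0$ there is a $z\in\OO_{K^+}$ with
  $i_2(\zb\omega)\neq 0$.

  Now assume (b). Then $(\chi,b)_{K^+}=0$ whenever $v(b-1)>s$. By
  \eqref{katoeq} and what we have just shown, this rules out $\sw(\chi)>s$.
  Hence (b) also holds with $\dsw_s(\chi)$ in place of $\eta$. Subtracting, we
  find $i_2(\zb\,(\eta-\dsw_s(\chi)))=0$ for all $z$, so $\eta=\dsw_s(\chi)$.
\end{proof}

Since (b) is additive in $(\chi,\eta)$, we obtain:

\begin{cor} \label{add}
  Let $\chi$, $\psi$ and $\chi+\psi$ be fierce, with
  $\sw(\chi),\sw(\psi)\leq s$. Then $\sw(\chi+\psi)\leq s$ and
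  $\dsw_s(\chi+\psi)=\dsw_s(\chi)+\dsw_s(\psi)$.
\end{cor}

\section{Ramification data of cyclic extensions} \label{data}

\begin{defn}
  A \emph{ramification datum} of length $n$ is a sequence
  $(\delta_i,\omega_i)_{i=1,\ldots,n}$ with $\delta_i\in\QQ_{>0}$ and
  $0\neq\omega_i\in\Omega^1_{\Kb}$. The ramification datum of a fierce
  character $\chi$ of order $p^n$ is given by
  \[
      \delta_i:=\sw(p^{n-i}\chi), \qquad \omega_i:=\dsw(p^{n-i}\chi).
  \]
\end{defn}

The two statements to be proved are Theorems 4.3 and 4.6 of \cite{Wewers}.

\begin{thm} \label{nec}
  The ramification datum of a fierce character of order $p^n>1$ has the
  following properties.
  \begin{itemize}
  \item[(i)] $\delta_1\leq\kappa$. The equality $\C(\omega_1)=\omega_1$ is
    equivalent to $\delta_1=\kappa$, and $\C(\omega_1)=0$ is equivalent to
    $\delta_1<\kappa$.
  \item[(ii)] For $i>1$ with $\delta_{i-1}>1/(p-1)$, one has
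    $(\delta_i,\omega_i)=(\delta_{i-1}+1,\,-\omega_{i-1})$.
  \item[(iii)] For $i>1$ with $\delta_{i-1}\leq 1/(p-1)$, one has
    $p\,\delta_{i-1}\leq\delta_i\leq\kappa$, and $\C(\omega_i)$ is given by the
    table
    \[
      \begin{array}{c|cc}
            & \delta_i<\kappa & \delta_i=\kappa \\ \hline
        \delta_i=p\,\delta_{i-1} & \omega_{i-1} & \omega_i+\omega_{i-1} \\
        \delta_i>p\,\delta_{i-1} & 0            & \omega_i
      \end{array}
    \]
  \end{itemize}
\end{thm}

\begin{thm} \label{suff}
  Every ramification datum of length $n$ with the properties (i)--(iii) is the
  datum of a fierce character of order $p^n$ on some finite constant extension
  of $K$.
\end{thm}

\begin{rem} \label{equiv}
  For a ramification datum, (i)--(iii) are equivalent to \eqref{R}. Indeed, if
  $\delta_i>\kappa$ then $\C_{\delta_i}(\omega_i)=-\omega_i\neq 0$. So
  \eqref{R} allows $\delta_i>\rho(\delta_{i-1})$ only when
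  $\delta_i\leq\kappa$. For $i=1$, it therefore amounts to (i). If
  $\delta_{i-1}>1/(p-1)$, then $\rho(\delta_{i-1})=\delta_{i-1}+1>\kappa$ and
  \eqref{R} amounts to (ii). If $0<\delta_{i-1}\leq 1/(p-1)$, then
  $\rho(\delta_{i-1})=p\,\delta_{i-1}\leq\kappa$ and \eqref{R} amounts to
  (iii). We note the consequence
  \begin{equation} \label{stable}
      \delta_{i-1}\geq 1/(p-1) \quad\Longrightarrow\quad
      \delta_i=\rho(\delta_{i-1})=\delta_{i-1}+1.
  \end{equation}
\end{rem}

From now on we work with \eqref{R}. Section \ref{ordp} computes the conductors
of two Kummer characters of order $p$. Section \ref{higher} proves Theorem
\ref{nec} and deduces Theorem \ref{suff} from Theorem \ref{intro2}. The latter
is proved in Section \ref{minimal}.

\section{Characters of order $p$} \label{ordp}

The following formulas are known (see \cite{Wewers}, Proposition 5.3). We
derive them by a standard use of the Steinberg relation, as in \cite{BK},
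\S 4.

\begin{prop} \label{orderp}
  Let $a\in\OO_K$ with $\ab\notin\Kb^p$.
  \begin{itemize}
  \item[(i)] The character $\theta_1(a)$ is fierce of order $p$, with datum
    $(\kappa,\,d\ab/\ab)$.
  \item[(ii)] For rational $0<\delta<\kappa$, the character
    $\theta_1(1+\pi_{\kappa-\delta}\,a)$ is fierce of order $p$ (after
    enlarging $k$), with datum $(\delta,\,d\ab)$.
  \end{itemize}
\end{prop}

\begin{proof}
  Put $t:=\kappa-\delta$ and $u:=1+\pi_ta$. Clearly $\theta_1(a)$ is fierce of
  order $p$. So is $\theta_1(u)$: since $t<\kappa$, the substitution
  $y=1+\pi_{t/p}Y$ turns $y^p=u$ into a monic integral equation with reduction
  $Y^p=\ab$.

  We now work over $K^+$ and verify Condition (b) of Lemma \ref{test}. Let
  $z\in\OO_{K^+}$. The substitution $y=1+\lambda Y$ turns $y^p=1+\pi_\kappa z$
  into an equation with reduction $Y^p-Y=\zb$, and $y\mapsto\zeta_py$ reduces
  to $Y\mapsto Y+1$. Hence
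  \begin{equation} \label{unram}
      \theta_1(1+\pi_\kappa z)=i_1(\zb).
  \end{equation}
  The symbol $\{b,c\}:=(\theta_1(b),c)_{K^+}$ is bilinear and antisymmetric,
  and $\{1-x,x\}=0$ (\cite{Serre}, XIV, \S 2). Part (i) follows from
  \[
     \{a,\,1-\pi_\kappa z\}=-\{1-\pi_\kappa z,\,a\}=(i_1(\zb),a)_{K^+}
        =i_2(\zb\,d\ab/\ab).
  \]
  For (ii), put $x:=-\pi_ta$, $b:=1-\pi_\delta z$ and $w:=1-\pi_\kappa az/u$.
  Then $1-x=u$ and $1-xb=uw$, so that $0=\{uw,xb\}=\{u,b\}+\{w,xb\}$. Using
  \eqref{unram} and the fact that $\pi_t$ is a $p$th power, we get
  \[
      \{u,b\}=(i_1(\ab\zb),\,-ab)_{K^+}=i_2(\zb\,d\ab). \qedhere
  \]
\end{proof}

\section{Characters of higher order} \label{higher}

\subsection{}

We prove Theorem \ref{nec}. Let $\chi\neq 0$ be a fierce character, and put
$\delta:=\sw(\chi)$, $\omega:=\dsw(\chi)$ and $s:=\rho^{-1}(\delta)$. Let
$z\in\OO_{K^+}$. In the binomial expansion of $(1-\pi_sz)^p$, the terms of
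degree $2,\ldots,p-1$ have valuation at least $1+2s>\delta$. Since $-p/\pi_1$
has residue $1$, we obtain
\[
    (1-\pi_sz)^p=1-\pi_\delta z_1, \qquad
    \zb_1=\begin{cases}
        \zb^p,     & \delta<\kappa,\\
        \zb^p-\zb, & \delta=\kappa,\\
        -\zb,      & \delta>\kappa.
    \end{cases}
\]
By \eqref{katoeq} and \eqref{adjoint},
\[
    (p\chi,\,1-\pi_sz)_{K^+}=(\chi,\,1-\pi_\delta z_1)_{K^+}
       =i_2(\zb_1\omega)=i_2(\zb\,\C_\delta(\omega)).
\]
Lemma \ref{test} now gives $\sw(p\chi)\leq s$ and
$\dsw_s(p\chi)=\C_\delta(\omega)$. For the multiple of order $p^i$ of a given
character, this is Condition \eqref{R} at the index $i$. \qed

\subsection{}

For Theorem \ref{suff} we need one character with minimal breaks for each
possible first pair $(\delta_1,\omega_1)$. We write $\rho^j$ for the $j$th
iterate of $\rho$.

\begin{lem} \label{minlem}
  Let $(\delta_1,\omega_1)$ be a ramification datum of length one satisfying
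  \eqref{R}, and let $n\geq 1$. After enlarging $k$, there is a fierce
  character $\theta$ of order $p^n$ whose datum begins with
  $(\delta_1,\omega_1)$ and whose $i$th break is $\rho^{i-1}(\delta_1)$ for all
  $i$.
\end{lem}

\begin{proof}
  If $\delta_1=\kappa$, then $\omega_1=d\ab/\ab$ for a unit $a$ with
  $\ab\notin\Kb^p$. We can take $\theta:=\theta_n(a)$, by Proposition
  \ref{orderp} (i), Lemma \ref{fiercelem} and \eqref{stable}. If
  $\delta_1<\kappa$, then $\omega_1=d\ab$ with $\ab\notin\Kb^p$, and there is a
  unique $r\geq 0$ with $1/(p-1)\leq p^r\delta_1<\kappa$. Apply Theorem
  \ref{intro2} with $s:=p^r\delta_1$.
\end{proof}

We prove Theorem \ref{suff} by induction on $n$. The empty datum is realized
by $\chi=0$. Let $n\geq 1$, let $(\delta_i,\omega_i)_i$ satisfy \eqref{R}, and
let $\theta$ be as in Lemma \ref{minlem}. Since
$\delta_i\geq\rho^{i-1}(\delta_1)$, we can define
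\[
     \eta_i:=\dsw_{\delta_i}(p^{n-i}\theta), \qquad \omega_i':=\omega_i-\eta_i.
\]
As $\rho$ is strictly increasing, the indices with
$\delta_i=\rho^{i-1}(\delta_1)$ form an initial segment $1,\ldots,m$.

The sequence $(\delta_i,\eta_i)_i$ satisfies the relations \eqref{R}. For
$i\leq m$, this is Theorem \ref{nec} for $\theta$. For $i>m$ we have
$\eta_i=0$, and the right hand side of \eqref{R} vanishes too: for $i=m+1$
because $\delta_{m+1}>\rho(\delta_m)$, and for $i>m+1$ because $\eta_{i-1}=0$.
By subtraction, $(\delta_i,\omega_i')_i$ satisfies \eqref{R}.

We have $\omega_1'=0$. Let $j\geq 1$ be the largest index with $\omega_j'=0$.
Then $j\leq m$, since $\omega_i'=\omega_i\neq 0$ for $i>m$. For $1<i\leq m$ we
have $\omega'_{i-1}=\C_{\delta_i}(\omega_i')$, and so $\omega_i'=0$ for all
$i\leq j$. The tail $(\delta_i,\omega_i')_{j<i\leq n}$ is a ramification datum
of length $n-j$, and it satisfies \eqref{R} because $\omega_j'=0$. By
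induction, after enlarging $k$, it is the datum of a fierce character $\psi$
of order $p^{n-j}$. Thus
\[
     \sw(p^{n-i}\psi)\leq\delta_i, \qquad
     \dsw_{\delta_i}(p^{n-i}\psi)=\omega_i' \qquad (i=1,\ldots,n).
\]

Put $\chi:=\theta+\psi$. Then $p^{n-1}\chi=p^{n-1}\theta$, so by Lemma
\ref{fiercelem} we may assume that $\chi$ is fierce of order $p^n$. Corollary
\ref{add} gives $\sw(p^{n-i}\chi)\leq\delta_i$ and
\[
     \dsw_{\delta_i}(p^{n-i}\chi)=\eta_i+\omega_i'=\omega_i\neq 0.
\]
Hence $\chi$ has the datum $(\delta_i,\omega_i)_i$. This proves Theorem
\ref{suff}, granted Theorem \ref{intro2}. \qed

\section{Construction of characters with minimal breaks} \label{minimal}

It remains to prove Theorem \ref{intro2}. The idea is that
$1+\pi_{\kappa-s}\,a^{p^r}$ lies in a subfield $K_0$ in whose residue field
$\ab^{p^r}$ is not a $p$th power. Over $K_0$ the first break is
$s\geq 1/(p-1)$, so all the later breaks are forced by \eqref{stable}.
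Herbrand's theorem turns this into an upper bound over $K$, which coincides
with the lower bound in \eqref{R}.

\subsection{}

To find the first break over $K$, we use a multiplicative version of the
Artin--Schreier equivalence between $x^p$ and $x$. Reductions of this kind
occur in proofs of Epp's theorem (compare \cite{KS}, \S 2). We write
$u\sim u'$ if $u/u'$ is a $p$th power in $K$.

\begin{lem} \label{root}
  Let $a\in\OO_K^\times$, let $q\geq 1$ be a power of $p$, and let
  $0<s<\kappa$ be rational. After enlarging $k$, there is a unit $b$ with
  $\bb=\ab$ and
  \[
       1+\pi_{\kappa-s}\,a^{pq}\;\sim\;1+\pi_{\kappa-s/p}\,b^{q}.
  \]
\end{lem}

\begin{proof}
  The binomial theorem gives
  \[
      \frac{1+X^p}{(1+X)^p}=1-pX\,g(X), \qquad g\in 1+X\ZZ[[X]].
  \]
  Put $t:=\kappa-s$ and $x:=\pi_{t/(pq)}\,a$, so that $v(x)>0$. Then
  \[
      1+\pi_ta^{pq}=1+x^{pq}\;\sim\;1-p\,x^qg(x^q)\;\sim\;1-p\,x^qg(x)^q.
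  \]
  For the last step, note that $g(x^q)\equiv g(x)^q\pmod p$. So the quotient
  $w$ of the two sides has $v(w-1)>2\geq\kappa$, and such a unit is a $p$th
  power. Choose a constant $c$ with $c^q=-p/\pi_1$; its residue is $1$. Put
  $b:=c\,a\,g(x)$. Then $\bb=\ab$, the last expression above equals
  $1+\pi_{1+t/p}\,b^q$, and $1+t/p=\kappa-s/p$.
\end{proof}

\subsection{}

We now prove Theorem \ref{intro2}. It suffices to treat $n\geq r+1$. Put
\[
      q:=p^r, \qquad u:=1+\pi_{\kappa-s}\,a^q.
\]
Let $K_0\subset K_1$ be the closures of $k(a^q)$ and $k(a)$ in $K$. Since $F$
is perfect and $\ab\notin\Kb^p$, the element $\ab$ is transcendental over $F$.
Hence $v$ induces the Gauss valuation on both fields, and their residue fields
are $F(\ab^q)$ and $F(\ab)$. Both fields satisfy our standing assumptions,
with field of constants $k$, and their formation commutes with enlarging $k$.
The extension $K/K_1$ is admissible, so we may assume that $K=K_1$. Then
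$K=K_0(a)$ is a fierce Galois extension of $K_0$ of degree $q$, with
$\OO_K=\OO_{K_0}[a]$ and with automorphisms $a\mapsto\zeta a$, $\zeta^q=1$.

Applying Lemma \ref{root} $r$ times, we get $u\sim 1+\pi_{\kappa-s/q}\,b$ with
$\bb=\ab$. By Proposition \ref{orderp} (ii) and Lemma \ref{fiercelem}, we may
assume that $\theta_n(u)$ is fierce of order $p^n$ on $K$. Its datum
$(\delta_i,\omega_i)_i$ begins with
\[
       \delta_1=s/q, \qquad \omega_1=d\ab.
\]

Next we bound $\delta_{r+1}$. The field $K(u^{1/p^n})$ is fierce over $K_0$,
being a tower of fierce extensions. It is Galois over $K_0$ because
$u\in K_0$. Let $\chi_0$ be the Kummer character $\theta_{r+1}(u)$ formed over
$K_0$. As $\ab^q$ is not a $p$th power in $\Kb_0$, Proposition \ref{orderp}
(ii) shows that $\chi_0$ has first break $s\geq 1/(p-1)$. Theorem \ref{nec}
over $K_0$, in the form \eqref{stable}, gives
\[
       \sw(\chi_0)=s+r.
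\]
On the other hand, every $q$th root of unity $\zeta\neq 1$ has
$v(\zeta-1)\leq 1/(p-1)\leq s$. Therefore
\[
    \phi_{K/K_0}(s)=s+\sum_{\zeta^q=1,\;\zeta\neq 1}v(\zeta-1)=s+v(q)=s+r.
\]
So \eqref{herbrand} reads $\phi_{K/K_0}(\delta_{r+1})\leq\phi_{K/K_0}(s)$,
which means that $\delta_{r+1}\leq s$.

Finally, $s<\kappa$ implies $\rho^r(\delta_1)=p^r\delta_1=s$. By Theorem
\ref{nec} we have $\delta_i\geq\rho(\delta_{i-1})$ for $i=2,\ldots,r+1$, and a
single strict inequality would give $\delta_{r+1}>s$. Hence
$\delta_i=p^{i-1}s/q$ for $i\leq r+1$. By \eqref{stable}, the remaining breaks
are $s+1,s+2,\ldots$. This proves Theorem \ref{intro2}, and with it Theorem
\ref{suff}. \qed

\begin{rem}
  Unwinding the induction in Section \ref{higher}, we see that every datum
  satisfying \eqref{R} is realized by an equation
  \[
       y^{p^n}=u_1\,u_2^{\,p}\cdots u_n^{\,p^{n-1}},
  \]
  where each $u_j$ is $1$, or $a_j$, or $1+\pi_{t_j}a_j^{p^{r_j}}$, with
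  $\ab_j\notin\Kb^p$ and $0<t_j\leq 1$. The argument of \cite{Wewers} passes
  through an auxiliary statement (Proposition 6.3 there) in which the
  character $p\chi$ itself is prescribed, and not only its datum. The
  classification of ramification data does not require that statement, and we
  have not reproved it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology,
  \emph{Publ.\ Math.\ IH\'ES} 63 (1986), 107--152.

\bibitem{BN} M.~Bright and R.~Newton, Evaluating the wild Brauer group,
  \emph{Invent.\ Math.} 234 (2023), 819--891.

\bibitem{Cartier} P.~Cartier, Une nouvelle op\'eration sur les formes
  diff\'erentielles, \emph{C.~R.\ Acad.\ Sci.\ Paris} 244 (1957), 426--428.

\bibitem{CD} G.~Christol and B.~Dwork, Modules diff\'erentiels sur des
  couronnes, \emph{Ann.\ Inst.\ Fourier} 44 (1994), 663--701.

\bibitem{DN} H.~Dang and K.-H.~Nguyen-Dang, Kummer--Artin--Schreier--Witt
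  theory, arXiv:2410.21224.

\bibitem{Epp} H.~P.~Epp, Eliminating wild ramification,
  \emph{Invent.\ Math.} 19 (1973), 235--249.

\bibitem{Hyodo} O.~Hyodo, Wild ramification in the imperfect residue field
  case, \emph{Adv.\ Stud.\ Pure Math.} 12 (1987), 287--314.

\bibitem{KatoGC} K.~Kato, Galois cohomology of complete discrete valuation
  fields, in \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math.\
  967, Springer, 1982, 215--238.

\bibitem{KatoDV} K.~Kato, Swan conductors with differential values,
  \emph{Adv.\ Stud.\ Pure Math.} 12 (1987), 315--342.

\bibitem{KatoVC} K.~Kato, Vanishing cycles, ramification of valuations, and
  class field theory, \emph{Duke Math.\ J.} 55 (1987), 629--659.

\bibitem{KatoSw} K.~Kato, Swan conductors for characters of degree one in the
  imperfect residue field case, \emph{Contemp.\ Math.} 83 (1989), 101--131.

\bibitem{KS} K.~Kato and T.~Saito, Coincidence of two Swan conductors of
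  abelian characters, \emph{\'Epijournal G\'eom.\ Alg\'ebrique} 3 (2019),
  Article 15.

\bibitem{Kuhlmann} F.-V.~Kuhlmann, A correction to Epp's paper ``Elimination
  of wild ramification'', \emph{Invent.\ Math.} 153 (2003), 679--681.

\bibitem{Matsuda} S.~Matsuda, Local indices of $p$-adic differential operators
  corresponding to Artin--Schreier--Witt coverings, \emph{Duke Math.\ J.} 77
  (1995), 607--625.

\bibitem{Miki} H.~Miki, On the ramification numbers of cyclic $p$-extensions
  over local fields, \emph{J.\ Reine Angew.\ Math.} 328 (1981), 99--115.

\bibitem{Pagano} C.~Pagano, Jump sets in local fields, arXiv:1810.09975.

\bibitem{Schmid} H.~L.~Schmid, Zur Arithmetik der zyklischen $p$-K\"orper,
  \emph{J.\ Reine Angew.\ Math.} 176 (1937), 161--167.

\bibitem{Serre} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Math.\ 67,
  Springer, 1979.

\bibitem{Wewers} S.~Wewers, Fiercely ramified cyclic extensions of $p$-adic
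  fields with imperfect residue field, \emph{Manuscripta Math.} 143 (2014),
  445--472; arXiv:1104.3785.

\end{thebibliography}

\end{document}
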